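# Complex geodesics through two points and rigidity of Finsler metrics of constant holomorphic curvature

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $D\subset\mathbb C^n$ be a smoothly bounded strongly convex domain. Its complex geodesics are the holomorphic maps from the unit disk $U$ into $D$ which are isometric for the Poincaré and Kobayashi distances. Lempert's theory [L] of these maps has an infinitesimal part: every direction is tangent to exactly one complex geodesic. It also has a global part: any two points lie on exactly one complex geodesic, and the geodesics through $p$ form the Monge–Ampère foliation of the Green function with pole $p$.

Following work of Faran [F] and Pang [P], Abate and Patrizio [AP1] derived the infinitesimal part from curvature conditions on an abstract manifold. Here we derive the global part.

Throughout, $M$ is a connected complex manifold of dimension $n\ge2$. A *metric* is a strongly pseudoconvex complex Finsler metric $F$ which is $C^\infty$ off the zero section. We use the notation of [AP1]. Thus $G=F^2$, indices before a semicolon denote derivatives in the fiber variables $v$, indices after it denote derivatives in the base variables $z$, and $\Gamma^\alpha_{;i}=G^{\alpha\bar\mu}G_{\bar\mu;i}$. We write $\pi\colon S\to M$ for the unit sphere bundle, $S_p$ for its fibers, $I_p=\{F(p;\cdot)<1\}$ for the indicatrices, and $K_F$ for the holomorphic curvature. We also set
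$$H_\alpha=\bigl[(G_{\tau\bar\mu}\Gamma^\tau_{;\alpha\bar\jmath})_i-(G_{\tau\bar\mu}\Gamma^\tau_{;i\bar\jmath})_\alpha\bigr]\bar v^\mu v^i\bar v^j .$$

The main theorem of [AP1] concerns the equation
$$(\varphi'')^\alpha+A(\varphi')^\alpha+\Gamma^\alpha_{;i}(\varphi;\varphi')(\varphi')^i=0,\qquad A(\zeta)=\frac{-2\bar\zeta}{1-|\zeta|^2}.\tag{0.1}$$
For complete $F$, it has a holomorphic solution $\varphi_\xi\colon U\to M$ with $\varphi'_\xi(0)=\xi$ for every $\xi\in S$ iff $K_F\equiv-4$ and $H_\alpha\equiv0$. In that case $F$ is the Kobayashi metric. If $F$ also satisfies the condition now called *weakly Kähler*, the $\varphi_\xi$ are *geodesic complex curves*: they are isometric for the Poincaré metric and $F$, and they send geodesics to geodesics.

Global results of Cartan–Hadamard type were later obtained in [AP2, Theorem 8.10] and [AP3, Chapter 3] (see also [AP4]), under a stronger Kähler condition and further curvature hypotheses. Li, Li and Qiu [LLQ] have recently shown that this stronger condition, together with $K_F\equiv-4$ and $H_\alpha\equiv0$, forces $F$ to be hermitian. It thus excludes every strongly convex domain not biholomorphic to the ball; see also [G1], [G2].

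Our first result solves the two-point problem under exactly the hypotheses of [AP1].

**Theorem 0.1:** *Let $F$ be a complete metric with $K_F\equiv-4$ and $H_\alpha\equiv0$. Then any two points of $M$ lie on a geodesic complex curve. If $M$ is simply connected, then $M$ is contractible, every $\varphi_\xi$ is a proper embedding, and for every $p\in M$ the map*
$$\Psi_p\colon I_p\to M,\qquad \Psi_p(\zeta\xi)=\varphi_\xi(\zeta)\quad(\zeta\in U,\ \xi\in S_p),$$
*is proper and has degree one.*

Call $F$ *convex* if each $F(p;\cdot)$ is a norm, and *strongly convex* if the real fiber Hessian of $G$ is positive definite.

**Theorem 0.2:** *Let $F$ be a complete metric with $K_F\equiv-4$ and $H_\alpha\equiv0$ on a simply connected manifold $M$. Assume that $F$ is convex; this is automatic if $n=2$. Then:*

*(i) $\Psi_p$ is a $C^1$ diffeomorphism, and is $C^\infty$ off the origin;*

*(ii) the distance of $F$ is the Kobayashi distance $k_M$, the complex geodesics of $M$ are exactly the $\varphi_\xi$, and two distinct points lie on exactly one of them, up to automorphisms of $U$;*

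*(iii) $\log\tanh k_M(p,\cdot)$ is the pluricomplex Green function with pole $p$, and off $p$ it is smooth with Levi form of rank $n-1$;*

*(iv) $M$ is Stein.*

The next theorem explains the role of the hypothesis $H_\alpha\equiv0$.

**Theorem 0.3:** *Let $F$ be a complete metric with $K_F\equiv-4$. The following are equivalent:*

*(a) $H_\alpha\equiv0$;*

*(b) every $\xi\in S$ is tangent to a geodesic complex curve;*

*(c) $F$ is the Kobayashi metric.*

*They imply*

*(d) $F$ is weakly Kähler.*

*Conversely, (d) implies (a) if $F$ is convex, if $F$ is real analytic, or if $n=2$.*

The implication (a)$\Rightarrow$(c) is in [AP1]. We claim no novelty for (a)$\Rightarrow$(d) and (b)$\Rightarrow$(a) either; compare [AP2, §8], [AP3] and [Sp].

Strongly convex domains give many non-hermitian examples. Our last theorem says that no compact strongly convex example of this kind exists. In dimension two it needs neither $H_\alpha\equiv0$ nor a Kähler condition.

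**Theorem 0.4:** *Let $F$ be a strongly convex metric with $K_F\equiv-4$ on a compact manifold $M$. Assume that $H_\alpha\equiv0$, or that $F$ is weakly Kähler, or that $n=2$. Then $F$ is a Kähler hermitian metric, and $M$ is a quotient of the ball.*

For hermitian surfaces this is due to Balas and Gauduchon [BG]. The corresponding theorem in real Finsler geometry is due to Akbar-Zadeh [AZ], and dynamical methods were applied to such questions by Foulon [Fo].

Two questions remain open. We do not prove that $H_\alpha\equiv0$ follows from completeness and $K_F\equiv-4$ in general. That statement would contain the negative case of the conjecture that a compact hermitian manifold of nonzero constant holomorphic sectional curvature is Kähler; see [CZ] for its present state. We also do not know whether convexity is automatic in Theorem 0.2 when $n\ge3$.

Section 1 contains the tensor identities. In section 2 we prove the formula on which the global results rest (Proposition 2.1), and deduce Theorem 0.1. Section 3 proves Theorem 0.2 for convex metrics, and section 4 treats surfaces and compact manifolds. The dual maps and the maps $\Psi_p$ are modelled on [L], the matrix $L(\zeta)$ of section 3 on the deformation tensor of [BD], and the function $P$ of section 2 on the Poisson kernel of [BP].

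## 1. Curvature and torsion

Off the zero section of $T^{1,0}M$ put
$$\delta_i=\frac{\partial}{\partial z^i}-\Gamma^\alpha_{;i}\frac\partial{\partial v^\alpha},\quad \psi^\alpha=dv^\alpha+\Gamma^\alpha_{;i}dz^i,\quad X=v^i\delta_i,\quad\theta=G_\alpha dz^\alpha,\quad\sigma=\partial\bar\partial G .$$
Then $\delta_iG=0$, $\delta_iG_{\bar\beta}=0$, $\partial G=G_\alpha\psi^\alpha$, and
$$\begin{aligned}d\theta&=\bigl(G_{\alpha\bar\beta}\bar\psi^\beta+G_{\alpha\beta}\psi^\beta+\delta_i(G_\alpha)\,dz^i\bigr)\wedge dz^\alpha,\\ \sigma&=G_{\alpha\bar\beta}\,\psi^\alpha\wedge\bar\psi^\beta+R_{i\bar\jmath}\,dz^i\wedge d\bar z^j,\end{aligned}\tag{1.1}$$
where $R_{i\bar\jmath}=G_{;i\bar\jmath}-G^{\alpha\bar\beta}G_{\alpha;\bar\jmath}G_{\bar\beta;i}$. Define
$$\tau_\alpha=v^i(\delta_iG_\alpha-\delta_\alpha G_i),\qquad\varepsilon_\alpha=R_{\alpha\bar\jmath}\bar v^j-2GG_\alpha,\qquad E^\alpha=\bar X(\Gamma^\alpha_{;i}v^i)-2Gv^\alpha,$$
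and set $\tau=\tau_\alpha dz^\alpha$, $\varepsilon=\varepsilon_\alpha dz^\alpha$. The metric is weakly Kähler iff $\tau\equiv0$. The Euler identities give
$$\iota_Xd\theta=\tau-\bar\partial G,\qquad\iota_{\bar X}d\theta=0,\qquad\iota_{\bar X}\sigma=-2G\theta-\varepsilon,\qquad\iota_X\sigma=2G\bar\theta+\bar\varepsilon,\tag{1.2}$$
$$[X,\bar X]=(2Gv^\alpha+E^\alpha)\frac\partial{\partial v^\alpha}-(2G\bar v^\alpha+\bar E^\alpha)\frac\partial{\partial\bar v^\alpha}.\tag{1.3}$$

On $S$, let $g_t$ be the flow of $X^o=X+\bar X$, let $X^\perp=i(X-\bar X)$, and let $Z$ generate the rotations $\xi\mapsto e^{i\vartheta}\xi$. We shall use the following results of [AP1].

**(F1)** $K_F=-2R_{i\bar\jmath}v^i\bar v^j/G^2$, so $K_F\equiv-4$ iff $\varepsilon(X)\equiv0$. Moreover $E\equiv0$ iff $K_F\equiv-4$ and $H_\alpha\equiv0$. (Proposition 2.2, Theorem 3.5.)

**(F2)** If $E\equiv0$, then $[X^o,X^\perp]=-4Z$ and $[X^o,Z]=-X^\perp$, and (0.1) has a unique germ of holomorphic solution $\varphi_\xi$ tangent to each $\xi\in S$. It is isometric for the Poincaré metric and $F$, and $\varphi_\xi(e^{i\vartheta}\tanh t)=\pi g_t(e^{i\vartheta}\xi)$. It is a geodesic complex curve iff $\tau=0$ along it. The proofs of these facts are local on the space of directions. If $F$ is complete, $\varphi_\xi$ is defined on $U$ and $F$ is the Kobayashi metric. (Propositions 3.1 and 3.2, Theorem 3.3 and its proof, Theorem 3.6, Corollary 3.10.)

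**(F3)** If $K_F\le-4$, the distance $d_F$ of $F$ satisfies $d_F\le k_M$, and a holomorphic map $U\to M$ which is isometric at the origin is isometric at every point. If $F$ is also complete, $M$ is taut. (Corollary 1.5 and its proof, Proposition 1.6.)

To measure convexity, set
$$s(v)=\max_{u\ne0}\frac{|G_{\alpha\beta}u^\alpha u^\beta|}{G_{\alpha\bar\beta}u^\alpha\bar u^\beta}.$$
Then $F$ is convex iff $s\le1$, and strongly convex iff $s<1$. Every fiber $S_p$ contains a point with $s<1$, namely a point farthest from the origin for some hermitian norm.

**Lemma 1.1:** *If $K_F\equiv-4$, then*

*(i) $\varepsilon_\alpha=-G_{\alpha\bar\beta}\bar E^\beta$;*

*(ii) $X(\varepsilon_\alpha)-\Gamma^i_{;\alpha}\varepsilon_i=-2G\tau_\alpha$;*

*(iii) $\bar X(\tau_\alpha)=2G_{\alpha\bar\beta}\bar E^\beta-G_{\alpha\beta}E^\beta$.*

*Proof:* Apply $\iota_{[X,\bar X]}=\mathcal L_X\iota_{\bar X}-\iota_{\bar X}\mathcal L_X$ to the closed form $\sigma$. Since $(2G\theta+\varepsilon)(X)=2G^2$, (1.2) gives
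$$\iota_{[X,\bar X]}\sigma=2G\,dG-2G(\tau+\bar\tau)-\iota_Xd\varepsilon-\iota_{\bar X}d\bar\varepsilon .$$
By (1.1) and (1.3), the left side equals $2G\,dG+G_{\alpha\bar\beta}(\bar E^\beta\psi^\alpha+E^\alpha\bar\psi^\beta)$. Because $\varepsilon_iv^i=0$, the form $\iota_{\bar X}d\bar\varepsilon$ vanishes on vectors of type $(1,0)$, while
$$d\varepsilon(X,\partial/\partial v^\alpha)=\varepsilon_\alpha,\qquad d\varepsilon(X,\delta_\alpha)=X(\varepsilon_\alpha)-\Gamma^i_{;\alpha}\varepsilon_i .$$
Evaluating on $\partial/\partial v^\alpha$ and on $\delta_\alpha$ gives (i) and (ii).

The same identity applied to $d\theta$ gives
$$\iota_{[X,\bar X]}d\theta=\iota_{\bar X}\sigma-\iota_{\bar X}d\tau=-2G\theta-\varepsilon-\bar X(\tau_\alpha)\,dz^\alpha .$$
The left side is $-2G\theta+(G_{\alpha\beta}E^\beta-G_{\alpha\bar\beta}\bar E^\beta)dz^\alpha$. Together with (i), this proves (iii). ∎

Identity (iii) can also be extracted from Theorem 3.5 and Proposition 3.8 of [AP1].

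**Lemma 1.2:** *Let $K_F\equiv-4$, and let $f$ be a holomorphic map from a disk centered at $0$ into $M$ with $G(f;f')=(1-|\zeta|^2)^{-2}$. Then $f$ solves (0.1), and $E$ vanishes at $f'(0)$.*

*Proof:* Put $y=f''+\Gamma_{;i}(f')^i$. Along $(f;f')$ we have $\partial_\zeta G=G_\alpha y^\alpha$, and by (1.1)
$$\partial_\zeta\partial_{\bar\zeta}\log G=2G+G^{-2}\bigl(G\,G_{\alpha\bar\beta}y^\alpha\bar y^\beta-|G_\alpha y^\alpha|^2\bigr).$$
The left side is $2G$. By the equality case of the Cauchy–Schwarz inequality, $y$ is a multiple of $f'$. Since $\partial_\zeta G=-AG$, we get $y=-Af'$, which is (0.1). Applying $\partial_{\bar\zeta}$ to (0.1) at $\zeta=0$ gives $E=0$. ∎

*Proof of Theorem 0.3, except for (d)$\Rightarrow$(a) when $n=2$:* If (a) holds, then $E\equiv0$. Lemma 1.1 gives $\varepsilon\equiv0$ and then $\tau\equiv0$. So (d) holds, and (b) and (c) follow from (F2).

If (c) holds, tautness gives for each $\xi\in S$ a holomorphic map $f\colon U\to M$ with $f'(0)=\xi$, and $f$ is isometric by (F3). Such maps exist under (b) as well. In both cases Lemma 1.2 gives $E\equiv0$, hence (a).

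If (d) holds, Lemma 1.1(iii) gives $G_{\alpha\beta}E^\alpha E^\beta=2G_{\alpha\bar\beta}E^\alpha\bar E^\beta$. So $E$ vanishes on the nonempty open set $\{s<2\}$. This settles the convex and the real analytic cases. ∎

The remaining case is Proposition 4.2(ii). On compact surfaces, neither (a) nor (d) has to be assumed.

**Proposition 1.3:** *A convex metric with $K_F\equiv-4$ on a compact complex surface is weakly Kähler and satisfies $H_\alpha\equiv0$.*

*Proof:* Put $\Gamma^\beta_{\alpha;i}=\partial\Gamma^\beta_{;i}/\partial v^\alpha$ and $Q^\beta_\alpha=\Gamma^\beta_{;\alpha}-\Gamma^\beta_{\alpha;i}v^i$. We have $X(G_{\alpha\bar\mu})=G_{\beta\bar\mu}\Gamma^\beta_{\alpha;i}v^i$. Let $d\mu$ be the global volume form on the slit tangent bundle given in coordinates by $\det(G_{\alpha\bar\beta})^2$ times Lebesgue measure. Then
$$\operatorname{div}X=-\bigl(\Gamma^\alpha_{\alpha;i}v^i+\Gamma^\alpha_{;\alpha}\bigr)+2\Gamma^\alpha_{\alpha;i}v^i=-\operatorname{tr}Q.$$
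Let $f=G^{\alpha\bar\beta}\varepsilon_\alpha\bar\tau_\beta$. By Lemma 1.1, with norms taken for $G_{\alpha\bar\beta}$,
$$Xf=-2G|\tau|^2+G^{\alpha\bar\beta}Q^\gamma_\alpha\varepsilon_\gamma\bar\tau_\beta-2|E|^2+\overline{G_{\alpha\beta}E^\alpha E^\beta}.$$
Both $Q$ and $\varepsilon$ annihilate $v$. Since $n=2$, it follows that $Q^\gamma_\alpha\varepsilon_\gamma=(\operatorname{tr}Q)\varepsilon_\alpha$. So the term containing $Q$ cancels in $\operatorname{div}(fX)$. As $X$ is tangent to the level sets of $G$,
$$\int_{1\le G\le2}\bigl(2G|\tau|^2+2|E|^2-\operatorname{Re}G_{\alpha\beta}E^\alpha E^\beta\bigr)\,d\mu=0 .$$
Since $s\le1$, we get $\tau\equiv0$ and $E\equiv0$. ∎

## 2. Geodesic complex curves through two points

From now on, unless otherwise stated, $F$ is complete and $E\equiv0$. Hence $\tau\equiv0$ and $\varepsilon\equiv0$. We put $m=n-1$.

The map $\Phi(\zeta,\xi)=\varphi_\xi(\zeta)$ is smooth on $U\times S$, by (F2) for $\zeta\ne0$ and by Cauchy's formula at $\zeta=0$. The *dual map* of $\varphi=\varphi_\xi$ is the field of covectors along $\varphi$ with components
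$$\lambda_\alpha(\zeta,\xi)=(1-|\zeta|^2)^2\,G_\alpha\bigl(\varphi(\zeta);\varphi'(\zeta)\bigr).$$

**Proposition 2.1:** *The dual map is holomorphic in $\zeta$. On $U\times S$ we have*
$$\lambda_\alpha\,d\Phi^\alpha=d\zeta+\omega_\zeta,\qquad\omega_\zeta=\theta+\zeta\,\partial G-\zeta^2\bar\theta,\tag{2.1}$$
*where $\theta$ and $\partial G$ are restricted to $S$.*

*Proof:* By (0.1), $\partial_{\bar\zeta}\,G_\alpha(\varphi;\varphi')=-\bar AG_\alpha$, so $\lambda$ is holomorphic. Since $\varphi$ is isometric, $\lambda(\varphi')=1$. By (0.1) and $\tau=0$,
$$\lambda_i'=A\lambda_i+(1-|\zeta|^2)^2\,v^j\delta_jG_i=A\lambda_i+(1-|\zeta|^2)^2G_{;i}.$$
Take a real vector $J\in T_\xi S$, and put $V_J^\alpha(\zeta)=J\bigl(\Phi^\alpha(\zeta,\cdot)\bigr)$. This is a holomorphic vector field along $\varphi$. The function $w=\lambda(V_J)$ is holomorphic on $U$, and
$$w'-Aw=(1-|\zeta|^2)^2\bigl(G_{;i}V_J^i+G_\alpha(V_J')^\alpha\bigr).\tag{2.2}$$
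The right side has zero real part, because $G(\varphi_\xi;\varphi_\xi')$ does not depend on $\xi$. Thus $\operatorname{Re}\bigl((1-|\zeta|^2)w'+2\bar\zeta w\bigr)=0$. Comparing power series gives $w=w(0)+w'(0)\zeta-\overline{w(0)}\zeta^2$. Finally $w(0)=\theta(J)$, and $w'(0)=\partial G(J)$ by (2.2). ∎

Extend $V_J$ complex linearly in $J$, and put
$$\beta_\zeta=d\omega_\zeta=d\theta-\zeta\sigma-\zeta^2d\bar\theta .$$
For $\zeta\in U$, in any coordinates near $\varphi_\xi(\zeta)$, (2.1) gives
$$\beta_\zeta(J,J')=J(\lambda_\alpha)\,V^\alpha_{J'}(\zeta)-J'(\lambda_\alpha)\,V_J^\alpha(\zeta).\tag{2.3}$$

Let $\gamma\in\operatorname{Aut}U$. By Lemma 1.2, $\varphi_\xi\circ\gamma=\varphi_{R_\gamma\xi}$ for a diffeomorphism $R_\gamma$ of $S$. For $\gamma(\zeta)=(\zeta+\tanh t)/(1+\zeta\tanh t)$ we have $R_\gamma=g_t$. Since $\lambda(\zeta,R_\gamma\xi)=\lambda(\gamma(\zeta),\xi)/\gamma'(\zeta)$, we get
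$$R_\gamma^*\omega_\zeta=\omega_{\gamma(\zeta)}/\gamma'(\zeta).\tag{2.4}$$
By continuity this holds for $|\zeta|\le1$. We now use it at $\zeta=1$.

**Proposition 2.2:** *Let $M$ be simply connected and $p\in M$. There is a smooth function $P\colon S\to(0,\infty)$ such that $P=1$ on $S_p$ and $P\circ g_t=e^{2t}P$.*

*Proof:* For $\zeta\in U$, the form $\omega_\zeta$ is locally a sum of $n$ terms $\lambda_\alpha d\Phi^\alpha$. Hence $\omega_\zeta\wedge\beta_\zeta^n=0$. This identity is polynomial in $\zeta$, so the real form $\eta=-i\omega_1$ satisfies $\eta\wedge(d\eta)^n=0$.

On each fiber of $S$, $\eta$ restricts to $-i\partial G$, which is a contact form by strong pseudoconvexity. So $d\eta$ has constant rank $2n-2$ on $\ker\eta$. The characteristic distribution
$$\mathcal C=\{Y\mid\eta(Y)=0,\ \iota_Yd\eta\in\mathbb R\eta\}$$
is therefore involutive, has rank $2n$, and is complementary to the fibers. The flows of its sections preserve $\ker\eta$.

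The fibers are compact, so $\mathcal C$ is a complete flat connection on $S\to M$. As $M$ is simply connected, its holonomy defines a smooth map $\Pi\colon S\to S_p$ which is constant on the leaves and is the identity on $S_p$. Since holonomy preserves $\ker\eta$, we have $\eta=P\,\Pi^*(\eta|_{S_p})$ with $P$ nowhere zero. On $S_p$ we have $P=1$, so $P>0$.

By (2.4), $g_t^*\eta=e^{2t}\eta$. Also $\eta(X^o)=0$, so $\iota_{X^o}d\eta=2\eta$ and $X^o\in\mathcal C$. Thus $\Pi\circ g_t=\Pi$, and $P\circ g_t=e^{2t}P$. ∎

*Proof of Theorem 0.1:* The $\varphi_\xi$ are geodesic complex curves because $\tau\equiv0$. Passing to the universal cover, we may assume that $M$ is simply connected.

The map $\Psi_p$ is well defined, since $\varphi_{e^{i\vartheta}\xi}(\zeta)=\varphi_\xi(e^{i\vartheta}\zeta)$, and it is smooth off the origin. In coordinates centered at $p$ we have $\Phi(\zeta,\xi)=\zeta\xi+\zeta^2\rho(\zeta,\xi)$ with $\rho$ smooth. So $\Psi_p$ is $C^1$, and its differential at the origin is the identity.

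For $\xi\in S_p$ and $t\ge0$,
$$\Psi_p(\xi\tanh t)=\pi(g_t\xi),\qquad P(g_t\xi)=e^{2t}.$$
Since $P$ is bounded over compact subsets of $M$, the map $\Psi_p$ is proper. Since $P=1$ on $S_p$, we have $\Psi_p^{-1}(p)=\{0\}$. So $\Psi_p$ has degree one, and in particular it is onto. This solves the two-point problem.

By Poincaré duality, a proper map of degree one is surjective on integral homology. As $I_p$ is contractible, $M$ is acyclic. Being simply connected, it is contractible.

Each $\varphi_\xi$ is a proper immersion. If it were not injective, composing it with an automorphism of $U$ would give $\Psi_q^{-1}(q)\ne\{0\}$ for some $q$, which we have excluded. ∎

## 3. Convex metrics: complex geodesics and the Green function

For $\xi\in S$, the spaces $N_\zeta=\ker\lambda(\zeta,\xi)$ form a holomorphic bundle of rank $m$ along $\varphi_\xi$, complementary to $\mathbb C\varphi_\xi'$. We identify $N=N_0$ with $\mathbb C^m$ by a basis which is orthonormal for $G_{\alpha\bar\beta}(\xi)$, and write $a\cdot b=\sum a_kb_k$.

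Let $p=\pi(\xi)$. The space $N$ is the complex tangent space of $S_p$ at $\xi$. We write the vectors of its complexification as
$$J=(a,b)=a^k\frac{\partial}{\partial v^k}+b^k\frac{\partial}{\partial\bar v^k}.$$
The real ones are those with $b=\bar a$. We have $V_J(0)=0$ and $V_J'(0)=a$. By (2.1), $V_J(\zeta)\in N_\zeta$. Moreover
$$\beta_\zeta(J,J')=-\zeta\sigma(J,J')=\zeta\,(b\cdot a'-a\cdot b').\tag{3.1}$$

**Proposition 3.1:** *Assume that $F$ is convex. If $0<|\zeta|<1$, $J=(a,b)\ne0$ and $V_J(\zeta)=0$, then $|a|<|b|$.*

*Proof:* Let $K_\zeta$ be the kernel of the linear map $J\mapsto V_J(\zeta)/\zeta\in N_\zeta$, which is holomorphic in $\zeta\in U$. We have $K_0=\{a=0\}$. For $\zeta\ne0$, (2.3) shows that $K_\zeta$ is isotropic for the symplectic form (3.1), and $\dim K_\zeta\ge m$. So the $K_\zeta$ form a holomorphic family of Lagrangian subspaces.

Let $r\le1$ be the largest radius such that $|b|^2-|a|^2$ is positive definite on $K_\zeta$ for $|\zeta|<r$. Suppose $r<1$. The form is semidefinite for $|\zeta|\le r$. So, in a neighborhood of this closed disk,
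$$K_\zeta=\{(L(\zeta)b,b)\mid b\in\mathbb C^m\},$$
where $L$ is a holomorphic symmetric matrix with $L(0)=0$. We have $\|L\|<1$ for $|\zeta|<r$, and $\|L(\zeta_0)\|=1$ for some $\zeta_0$ with $|\zeta_0|=r$.

By Takagi's factorization there is a unit vector $b$ with $L(\zeta_0)b=\bar b$. Thus $J=(\bar b,b)$ is real and $V_J(\zeta_0)=0$. The function $f(\zeta)=b\cdot L(\zeta)b$ satisfies $f(\zeta_0)=1$, and $|f(\zeta)|\le|\zeta|/r$ by the Schwarz lemma. Hence
$$\operatorname{Re}\,\zeta_0f'(\zeta_0)\ge1.\tag{3.2}$$

Now put $u=V_J'(\zeta_0)$ and $J'=(L'(\zeta_0)b,0)$. Differentiating $V_{(L(\zeta)b,b)}(\zeta)=0$ gives $V_{J'}(\zeta_0)=-u$. Since $J$ is real and $V_J(\zeta_0)=0$, at $\zeta_0$ we have
$$J(\lambda_\alpha)=(1-r^2)^2\bigl(G_{\alpha\beta}u^\beta+G_{\alpha\bar\beta}\bar u^\beta\bigr).$$
Therefore (3.1) and (2.3) yield
$$\zeta_0f'(\zeta_0)=\beta_{\zeta_0}(J,J')=-(1-r^2)^2\bigl(G_{\alpha\beta}u^\alpha u^\beta+G_{\alpha\bar\beta}u^\alpha\bar u^\beta\bigr).$$
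By convexity the right side has nonpositive real part. This contradicts (3.2). ∎

*Proof of Theorem 0.2 for convex $F$:* (i) Real vectors satisfy $|a|=|b|$. So for $\zeta\ne0$ the map $J\mapsto V_J(\zeta)$ is a real isomorphism of $N$ onto $N_\zeta$. Hence $\Phi$ is a submersion on $(U\setminus\{0\})\times S_p$, and $\Psi_p$ is a local diffeomorphism. It is proper and $\Psi_p^{-1}(p)=\{0\}$, so it is a one-sheeted covering.

(ii) Put $u=\log F(p;\Psi_p^{-1}(\cdot))$, so that $u\circ\Phi=\log|\zeta|$ on $U\times S_p$. The covector $\lambda(\zeta,\xi)/\zeta$ depends only on $\zeta\xi$, and so defines a $(1,0)$-form on $M\setminus\{p\}$. By (2.1), its pull-back to $(U\setminus\{0\})\times S_p$ is $d\zeta/\zeta+\partial G$, whose real part is $d\log|\zeta|$. The form is therefore $2\partial u$, and
$$\Phi^*(2\partial u)=d\zeta/\zeta+\partial G,\qquad\Phi^*(2\partial\bar\partial u)=\sigma|_{S_p}.\tag{3.3}$$

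Let $\varrho=\operatorname{atanh}e^u$. At $\varphi_\xi(r)$, with $0<r<1$, we get $d\varrho=\operatorname{Re}\bigl(G_\alpha(v)dz^\alpha\bigr)$, where $v=(1-r^2)\varphi_\xi'(r)\in S$. Convexity gives $|G_\alpha(v)w^\alpha|\le F(w)$ for all $w$. Hence $\varrho\le d_F(p,\cdot)$, and by (F3)
$$\operatorname{atanh}r\le d_F\bigl(p,\varphi_\xi(r)\bigr)\le k_M\bigl(p,\varphi_\xi(r)\bigr)\le\operatorname{atanh}r .$$
Since $p$ is arbitrary, $d_F=k_M$ and every $\varphi_\xi$ is a complex geodesic. Also $u=\log\tanh k_M(p,\cdot)$.

Conversely, let $f$ be a complex geodesic with $f(0)=p$. Then $F(p;\Psi_p^{-1}f(\zeta))=|\zeta|$, so $f'(0)\in S_p$. By (F3) and Lemma 1.2, $f=\varphi_{f'(0)}$. Uniqueness through two points now follows from (i).

(iii) By (3.3), $\varphi_\xi'$ lies in the kernel of $\partial\bar\partial u$. A nonzero $(1,0)$-vector $Y\in N_\zeta$ is $d\Phi(J)$ for some $J=(a,b)$ with $\bar J=(\bar b,\bar a)\in K_\zeta$. By Proposition 3.1,
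$$2\partial\bar\partial u(Y,\bar Y)=\sigma(J,\bar J)=|a|^2-|b|^2>0 .$$
So $u$ is negative and plurisubharmonic, has a logarithmic pole at $p$, and has Levi form of rank $n-1$ off $p$. Any negative plurisubharmonic function with a logarithmic pole at $p$ is at most $\log|\zeta|$ along each $\varphi_\xi$, $\xi\in S_p$. It is therefore at most $u$, and so $u$ is the Green function.

(iv) The function $-\log(1-e^{2u})$ is a continuous plurisubharmonic exhaustion. It is strictly plurisubharmonic off $p$, because $\partial u(\varphi'_\xi)\neq0$. Add a small multiple of $\chi|z|^2$, where $\chi$ is a cut-off function equal to $1$ near $p$. The result is a continuous strictly plurisubharmonic exhaustion, so $M$ is Stein by Narasimhan's theorem [N]. ∎

## 4. Surfaces and compact manifolds

Let $W=\ker\theta\cap\ker\partial G\subset TS$. This real bundle of rank $4m$ is the common kernel of the forms $\omega_\zeta$, so every $R_\gamma$ preserves it. A vector $J\in W_\xi$ is determined by $V=dz(J)$ and $\psi=\psi(J)$, both of which lie in $N=\mathbb C^m$.

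Let $B$ be the symmetric matrix of $G_{\alpha\beta}$ on $N$, so that $\|B\|=s(\xi)$. By (1.1),
$$d\theta(J,J')=(\bar\psi+B\psi)\cdot V'-(\bar\psi'+B\psi')\cdot V+T(V,V'),\tag{4.1}$$
with $T$ complex bilinear. If $V'=0$, then $\sigma(J,J')=\psi\cdot\bar\psi'-\psi'\cdot\bar\psi$. Put
$$h(V,V')=V\cdot(1-B\bar B)\bar V' .$$

**Lemma 4.1:** *The kernels of $\beta_{\pm1}$ on $W$ are the smooth bundles*
$$W^\pm=\{\psi=\mp(V-\bar B\bar V)\}.$$
*On $W^+$ we have $\beta_\zeta=(1-\zeta)^2d\theta$ and $d\theta(J,J')=2i\operatorname{Im}h(V,V')$.*

*Proof:* For $J\in W$ and $\zeta\in U$ we have $V_J(\zeta)\in N_\zeta$. By (2.3), $\beta_\zeta$ has an isotropic subspace of codimension at most $m$ in $W\otimes\mathbb C$. So its rank there is at most $2m$. Since $\beta_\zeta$ is polynomial in $\zeta$, this holds for all $\zeta\in\mathbb C$. By (3.1), the rank is exactly $2m$ for $\zeta\neq0$.

The forms $\beta_{\pm1}$ are purely imaginary, so their kernels in $W$ have real dimension $2m$. If $V'=0$, the coefficient of $\bar\psi'$ in $\beta_{\pm1}(J,J')$ is $-V\mp\psi+\bar B\bar V$. Hence the kernels are contained in the stated graphs, and equal them by dimension.

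Since the rank is constant, vectors $J,J'\in W^+$ extend to holomorphic families in the kernel of $\beta_\zeta$ near $\zeta=1$. Differentiating $\beta_\zeta(J(\zeta),J'(\zeta))=0$ shows that $\beta_\zeta(J,J')$ has a double zero at $\zeta=1$. So $\beta_\zeta=(1-\zeta)^2d\theta$ on $W^+$, and in particular $d\bar\theta=-d\theta$ there.

On $W^+$ we have $\bar\psi+B\psi=-(1-B\bar B)\bar V$. So (4.1) reads $d\theta=2i\operatorname{Im}h+T$. Thus $\operatorname{Re}T=0$, whence $T=0$. ∎

(The vanishing of $T$ holds for every weakly Kähler metric, by [G1].)

Let $\mathcal A$ be the group of automorphisms of $U$ fixing $1$; it acts transitively on $U$. By (2.4), $R_\gamma$ preserves $W^+$ for $\gamma\in\mathcal A$. We have $V_J(\gamma(0))=dz(dR_\gamma J)$, and $W^+$ is a graph over $N$. So $J\mapsto V_J(\zeta)$ is a real isomorphism $W^+_\xi\to N_\zeta$ for every $\zeta\in U$. Let $j^\xi_\zeta$ be the complex structure on $W^+_\xi$ for which it is complex linear. Then
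$$j^{R_\gamma\xi}_\zeta=dR_\gamma\circ j^\xi_{\gamma(\zeta)}\circ dR_\gamma^{-1}\qquad(\gamma\in\mathcal A).\tag{4.2}$$

Identify $W^+_\xi$ with $N$ through $V$. Since $V'_J(0)=\psi-\Gamma_{;i}V^i$, we have
$$V_J(\zeta)=V+\zeta\,(\bar B\bar V+CV)+O(\zeta^2),\tag{4.3}$$
with $C$ complex linear. The $(0,1)$-space of $j_\zeta$ is the kernel of $J\mapsto V_J(\zeta)$ on $W^+_\xi\otimes\mathbb C$. It depends holomorphically on $\zeta$ and contains no nonzero real vector. Use the coordinates $V=dz(J)$ and $\tilde V=d\bar z(J)$ on $W^+_\xi\otimes\mathbb C$. Near $\zeta=0$ this space is a graph $V=\ell(\zeta)\tilde V$, and (4.3) gives
$$\ell(0)=0,\qquad\ell'(0)=-\bar B,\qquad\frac{d}{dr}\Big|_{r=0}j_rV=2i\bar B\bar V\quad(r\in\mathbb R).\tag{4.4}$$

The next proposition completes the proofs of Theorems 0.2 and 0.3.

**Proposition 4.2:** *Let $F$ be a metric with $K_F\equiv-4$ on a complex surface.*

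*(i) If $F$ is complete and $H_\alpha\equiv0$, then $F$ is convex.*

*(ii) If $F$ is weakly Kähler, complete or not, then $H_\alpha\equiv0$.*

*Proof:* (i) Since $m=1$, $\ell$ is a holomorphic map from $U$ to the Riemann sphere. It omits the unit circle, whose points correspond to the lines containing real vectors, and $\ell(0)=0$. So $\ell(U)\subset U$, and the Schwarz lemma gives $s(\xi)=|\ell'(0)|\le1$.

(ii) Suppose that the open set $\Omega=\{E\ne0\}\subset S$ is not empty. On $\Omega$, Lemma 1.1(iii) gives $s\equiv2$. Hence $O=S\setminus\overline\Omega$ is not empty either. Since $S$ is connected, $\overline\Omega$ and $\overline O$ have a common point $\xi_0$, and $s(\xi_0)=2$.

The function $s^2$ is smooth because $m=1$. Where $s>0$, consider the continuous function
$$\Delta(\xi)=\frac{d^2}{dt^2}\Big|_{t=0}\bigl(\log s^2(g_t\xi)+\log s^2(g_t(i\xi))\bigr).$$
It vanishes on $\Omega$.

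On $O$ we have $E=0$ and $\tau=0$. So Proposition 2.1 and the constructions above are valid for $\xi\in O$, for small $\zeta$, and for $\gamma$ near the identity. An orientation preserving real linear map acts on the disk of complex structures of a plane by an automorphism. Hence (4.2) and (4.4) give
$$s\bigl(\varphi_\xi'(\zeta)\bigr)=\frac{(1-|\zeta|^2)\,|\ell'(\zeta)|}{1-|\ell(\zeta)|^2}.$$
Therefore $\Delta=4\,\partial_\zeta\partial_{\bar\zeta}\log s^2|_{\zeta=0}=8(s^2-1)$ on $O\cap\{s>0\}$. At $\xi_0$ this gives $0=24$, a contradiction. So $E\equiv0$. ∎

For compact manifolds we need the following result.

**Theorem 4.3 (Benoist–Foulon–Labourie [BFL]):** *Consider a $C^\infty$ contact Anosov flow on a compact manifold, whose stable and unstable distributions are $C^\infty$. Up to finite covers and a $C^\infty$ change of time, it is $C^\infty$-conjugate to the geodesic flow of a compact locally symmetric space of negative curvature.*

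*Proof of Theorem 0.4:* By Theorem 0.3 and Proposition 1.3, in all three cases $E\equiv0$ and $\tau\equiv0$. By compactness, $s\le s_0<1$. So $h$ is positive definite, and $\Theta=\operatorname{Im}h$ is a symplectic form on $W^+$. Put $\|J\|^2=h(V,V)=\Theta(j_0J,J)$.

Let $\gamma\in\mathcal A$ and $\zeta=\gamma(0)$. By (2.4) and Lemma 4.1, $R_\gamma$ multiplies $\Theta$ by
$$c_\gamma=\frac{(1-\zeta)^2}{\gamma'(0)}=\frac{|1-\zeta|^2}{1-|\zeta|^2}.$$
Therefore, by (4.2),
$$\|dR_\gamma J\|^2=c_\gamma\,\Theta(j_\zeta J,J).\tag{4.5}$$
In particular every $j_\zeta$ is positive and compatible with $\Theta$. Thus $\ell$ is a holomorphic map from all of $U$ into the Siegel disk: $\|\ell\|<1$ in an $h$-orthonormal basis.

*Step 1: the flow is Anosov.* For $R_\gamma=g_t$ we have $c_\gamma=e^{-2t}$. By (4.4) and (4.5),
$$\frac d{dt}\Big|_{t=0}\|dg_tJ\|^2=-2\|J\|^2+2\operatorname{Re}h(\bar B\bar V,V)\le-2(1-s_0)\|J\|^2 .$$
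To see the inequality, diagonalize $B$ by Takagi's factorization. So $g_t$ contracts $W^+$ exponentially. The map $\xi\mapsto-\xi$ exchanges $W^+$ and $W^-$ and reverses the flow, so $g_t$ expands $W^-$ exponentially. Since $s<1$, we have $W=W^+\oplus W^-$.

By (F2), the fields $Y_\pm=X^\perp\mp2Z$ satisfy $[X^o,Y_\pm]=\pm2Y_\pm$, that is, $dg_tY_\pm=e^{\mp2t}Y_\pm$. So $g_t$ is Anosov, with smooth stable and unstable bundles $\mathbb RY_\pm\oplus W^\pm$.

The form $\operatorname{Re}\theta$ is the Hilbert form of a strongly convex Finsler metric, hence a contact form. By (1.2), $X^o$ is its Reeb field. So Theorem 4.3 applies.

*Step 2: bounded distortion.* In a locally symmetric space of negative curvature, suitably normalized, the stable bundle splits into parts contracted at the rates $e^{-t}$ and, possibly, $e^{-2t}$. So for $t\ge0$ the largest and smallest singular values of the flow on the stable bundle satisfy
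$$\mu_{\max}^2\le C\mu_{\min}.$$
This property concerns the linearized flow on the tangent bundle modulo the flow direction. It is thus preserved by finite covers, smooth conjugacies and smooth changes of time, and so it holds for $g_t$. The field $Y_+$ shows that $\mu_{\min}\le Ce^{-2t}$. Hence $e^tdg_t$ is uniformly bounded on $W^+$ for $t\ge0$.

Call *distortion* of a linear map the ratio of its largest and smallest singular values. Since $e^tdg_t$ is symplectic on $W^+$, its distortion is uniformly bounded for $t\ge0$. Taking inverses, the same holds for all $t\in\mathbb R$.

In the half-plane model, $\mathcal A$ is the group of maps $x\mapsto ax+b$ with $a>0$ and $b\in\mathbb R$, and the dilations correspond to the $g_t$. Each such map is a composition of a dilation, a translation by at most $1$, and another dilation. So the distortion of $dR_\gamma$ on $W^+$ is bounded uniformly in $\gamma\in\mathcal A$ and $\xi\in S$.

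By (4.5), the $j_\zeta$ stay in a compact set of positive compatible complex structures. Equivalently, $\|\ell\|\le c<1$ on $U$. On this compact set $j$ is a smooth function of $\ell$. Using (4.2), (4.4), the distortion bound, and $|\gamma'(0)|=1-|\zeta|^2$, we obtain
$$s\bigl(\varphi_\xi'(\zeta)\bigr)\le C\,(1-|\zeta|^2)\,\|\ell'(\zeta)\|.\tag{4.6}$$

*Step 3: the metric is hermitian.* The bounded holomorphic function $\ell$ has nontangential limits almost everywhere. By Cauchy's estimates, the right side of (4.6) tends to $0$ along almost every radius. Thus, for every $\xi$, we have $s(g_t(e^{i\vartheta}\xi))\to0$ as $t\to+\infty$ for almost every $\vartheta$. By Fubini's theorem, $s\circ g_t\to0$ almost everywhere on $S$.

The flow preserves the finite contact volume $\nu$. So dominated convergence gives
$$\int_Ss\,d\nu=\lim_{t\to+\infty}\int_Ss\circ g_t\,d\nu=0 .$$
Hence $G_{\alpha\beta}\equiv0$. It follows that $G_{\alpha\bar\beta}$ does not depend on $v$, so $F$ is hermitian. For a hermitian metric, $\tau\equiv0$ is the Kähler condition. A compact Kähler manifold of constant negative holomorphic sectional curvature is a quotient of the ball. ∎

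## References

[AP1] M. Abate, G. Patrizio: *Holomorphic curvature of Finsler metrics and complex geodesics.* J. Geom. Anal. **6** (1996), 341–363. Statements are numbered as in arXiv:math/9207201.

[AP2] M. Abate, G. Patrizio: *Complex Finsler metrics.* arXiv:math/9310201.

[AP3] M. Abate, G. Patrizio: **Finsler metrics — a global approach.** Lecture Notes in Math. 1591, Springer, Berlin, 1994.

[AP4] M. Abate, G. Patrizio: *Kähler Finsler manifolds of constant holomorphic curvature.* Internat. J. Math. **8** (1997), 169–186.

[AZ] H. Akbar-Zadeh: *Sur les espaces de Finsler à courbures sectionnelles constantes.* Acad. Roy. Belg. Bull. Cl. Sci. **74** (1988), 281–322.

[BD] J. Bland, T. Duchamp: *Moduli for pointed convex domains.* Invent. Math. **104** (1991), 61–112.

[BFL] Y. Benoist, P. Foulon, F. Labourie: *Flots d'Anosov à distributions stable et instable différentiables.* J. Amer. Math. Soc. **5** (1992), 33–74.

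[BG] A. Balas, P. Gauduchon: *Any Hermitian metric of constant non-positive (Hermitian) holomorphic sectional curvature on a compact complex surface is Kähler.* Math. Z. **190** (1985), 39–43.

[BP] F. Bracci, G. Patrizio: *Monge–Ampère foliations with singularities at the boundary of strongly convex domains.* Math. Ann. **332** (2005), 499–522.

[CZ] S. Chen, F. Zheng: *Hermitian threefolds with constant holomorphic sectional curvature.* arXiv:2609.39282.

[F] J.J. Faran: *Hermitian Finsler metrics and the Kobayashi metric.* J. Diff. Geom. **31** (1990), 601–625.

[Fo] P. Foulon: *Curvature and global rigidity in Finsler manifolds.* Houston J. Math. **28** (2002), 263–292.

[G1] X. Ge: *On the definition and smooth examples of weakly Kähler–Finsler metrics.* arXiv:2610.03535.

[G2] X. Ge: *Kähler–Finsler rigidity of the Kobayashi metric and the Kähler base of weakly Kähler–Finsler metrics.* arXiv:2610.25890.

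[L] L. Lempert: *La métrique de Kobayashi et la représentation des domaines sur la boule.* Bull. Soc. Math. France **109** (1981), 427–474.

[LLQ] J. Li, L. Li, C. Qiu: *Rigidity of Kähler–Finsler metrics with constant radial curvature.* arXiv:2610.39989.

[N] R. Narasimhan: *The Levi problem for complex spaces II.* Math. Ann. **146** (1962), 195–216.

[P] M.-Y. Pang: *Finsler metrics with properties of the Kobayashi metric on convex domains.* Publ. Mat. **36** (1992), 131–155.

[Sp] A. Spiro: *The structure equations of a complex Finsler manifold.* Asian J. Math. **5** (2001), 291–326.
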